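\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\sA}{\mathscr A}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\proj}{\mathrm{proj}}

\title{Phase transitions for random extensions of nonarchimedean lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical densities of the random groups that Barr\'e and Pichot associate with the Cartwright--Steger lattices in $\PGL_3(\F_q((y)))$. These groups contain $\Z^2$ at every density $\delta<1$. Both periodic and arbitrary flats disappear at sharp thresholds, when on the order of $N/\log N$ of the $N$ chambers have been deleted. For every $q$, the critical density for property T is $q/(q+1)$.
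\end{abstract}

\maketitle

This paper locates the phase transitions of the ``higher rank'' random groups of Barr\'e and Pichot \cite{BP}, for the arithmetic data that occur in their main theorem.

The model is as follows (details are in \S\ref{S-model}). Let $X$ be the Bruhat--Tits building of $\PGL_3(\F_q((y)))$ and let $\G$ be the Cartwright--Steger lattice. Let $\G(I)$ be the congruence subgroup attached to an ideal $I$ of $R=\F_q[y,1/y,1/(1+y)]$. The complex $V=X/\G(I)$ has a finite number $N$ of chambers. For a set $A$ of chambers, let $V_A$ be $V$ with their interiors deleted, and put
\[
\G_A=\pi_1(V_A).
\]
Draw chambers of $V$ uniformly and independently, and let $A_m$ be the set obtained after $m$ draws. The random group at density $\delta$ is $\G_{A_m}$ with $m=\lfloor N^\delta\rfloor$. An event holds \emph{with overwhelming probability} if its probability tends to $1$ as $I$ runs through a given sequence $(I_p)$.

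One motivation for the model is Gromov's periodic flat plane problem, which asks whether a non-hyperbolic CAT(0) group contains $\Z^2$. When the $I_p$ are powers of prime ideals, \cite[Theorem 1]{BP} establishes the following, with overwhelming probability.
\begin{itemize}
\item The random group contains $\Z^2$ if $\delta<5/8$. If the exponents of the prime powers are at least $k$, it does so for $\delta<(7k-3)/(7k+1)$.
\item It has property T if $\delta<1/2$ and $q\geq5$, and also if $\delta<1$ is fixed and $q$ is large enough in terms of $\delta$.
\item It determines the building it comes from if $\delta<1/2$.
\end{itemize}
In the other direction, property FA fails for $\delta>q/(q+1)$ \cite[\S5]{BP}. We know of no later improvement of these bounds. The critical densities $\delta_{\Z^2}$ and $\delta_{\R^2}$, for the existence of $\Z^2$ subgroups and of flat planes, are asked for in \cite[\S6]{BP}.

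Here is our main result. An edge of $V$ is called \emph{bare} if its $q+1$ chambers have all been deleted.

\begin{theorem}\label{main}
Let $q$ be any prime power, and let $(I_p)$ be any sequence of nonzero ideals of $R$ with $|R/I_p|\to\infty$. Put $M=(\log q)^2N/\log N$.
\begin{enumerate}
\item For large $p$ there are numbers
\[
M/60\leq m_{\Z^2}\leq m_{\Hyp}\leq120M
\]
such that, for every $\e>0$, the following holds with overwhelming probability. The group $\G_{A_m}$ contains $\Z^2$ if $m\leq(1-\e)m_{\Z^2}$ and does not if $m\geq(1+\e)m_{\Z^2}$. It is not hyperbolic if $m\leq(1-\e)m_{\Hyp}$ and is hyperbolic if $m\geq(1+\e)m_{\Hyp}$. In particular the random group contains $\Z^2$ at every density $\delta<1$, and
\[
\delta_{\Z^2}=\delta_{\R^2}=1.
\]
\item With overwhelming probability, for all $m$ simultaneously,
\[
\G_{A_m}\text{ has T}\iff\G_{A_m}\text{ has FA}\iff V_{A_m}\text{ has no bare edge}.
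\]
If $m\sim\lambda N^{q/(q+1)}$ with $\lambda>0$, the probability of property T tends to $\exp(-3\lambda^{q+1}/(q+1))$. In particular the critical densities for these two properties are
\[
\delta_T=\delta_{FA}=\frac q{q+1}.
\]
\item At density $\delta<\frac{q+1}{q+2}$, with overwhelming probability, the random group is the free product of a group with property T and a free group whose rank is the number of bare edges.
\item For large $p$ and every $A$, the pair $(\tilde V_A,\G_A)$ has a unique extension into a Euclidean building of dimension $2$, in the sense of \cite{BP2}.
\end{enumerate}
\end{theorem}

The proof of the bound $5/8$ in \cite{BP} fixes a torus in $X/\G$ and lifts it to $V$, where its area is bounded by a power of $N$. We construct instead, for each $I$, a torus of area $O(\log^2N)$ in $V$. It comes from a cubic polynomial with two explicit units. Such polynomials are classical over $\Z$, and ours is a function field version of the families studied by David and Shapira \cite{DS}. Polylogarithmic growth of higher systoles in congruence covers of locally symmetric spaces is studied by Belolipetsky and Weinberger \cite{BW}. The sharpness in (1) follows from an inequality of Talagrand \cite{Tal} by a standard symmetry argument; compare \cite{FK,BR}.

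Assertions (2) and (3) are modelled on the theorems of Hoffman, Kahle and Paquette \cite{HKP} for the Linial--Meshulam complex. Their proof, like the one in \cite{BP}, applies the spectral criterion of Garland and \.Zuk \cite{Gar,Zuk} to every link. That is impossible here: for $q\leq4$ a single missing chamber already violates the criterion \cite[\S7]{BP}. We apply Garland's inequality only to the intact links. Near the missing chambers we use a vanishing theorem for square summable harmonic forms, proved by taking limits along sectors. (For intact $\tilde A_2$ buildings and trivial coefficients, vanishing of the first $\ell^p$-cohomology is proved in \cite{LSW}.)

The same methods answer two more questions of \cite{BP}.

\begin{theorem}\label{perforated}
Fix $q$ and a sufficiently large integer $s$. If $|R/I|$ is large enough, there is a $\G(I)$-invariant set of chambers of $X$, pairwise at distance more than $s$, which includes a chamber of every apartment. If $A$ is its image in $V$, then $\G_A$ is hyperbolic and has property T.
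\end{theorem}

Thus the question on ``perforated buildings'' in \cite[\S6]{BP} has a negative answer. Each link of $V_A$ lacks at most one edge, and the local rank of such links tends to $2$ as $q\to\infty$, by \cite[Theorem 1]{BP}. Hence there are groups without $\Z^2$ whose local rank is arbitrarily close to $2$. This answers \cite[Question 2]{BP} when the order $q$ is allowed to vary.

Sections \ref{S-model} and \ref{S-prelim} contain notation and preliminary facts. The tori are constructed in \S\ref{S-tori}, and assertion (1) is proved in \S\ref{S-transition}. The vanishing theorem occupies \S\ref{S-harmonic}, and (2) and (3) are deduced in \S\ref{S-T}. Theorem \ref{perforated} and assertion (4) are proved in \S\ref{S-further}.

Our results settle the periodic flat plane problem for the random group, except when $m$ lies in a range of bounded ratio around $M$. We do not know what happens in that range.

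\begin{question}
Is $m_{\Z^2}\sim m_{\Hyp}$?
\end{question}

\tableofcontents

\section{The deterministic data}\label{S-model}

Put $k=\F_q(y)$, $K=\F_q((y))$, $\cO=\F_q[[y]]$ and $t=1/y$. Then $R=\F_q[t,1/t,1/(1+t)]$. For $\alpha\in K^\times$ we write $\deg\alpha=\log_q|\alpha|$, where $|t|=q$.

Let $\phi$ generate $\mathrm{Gal}(\F_{q^3}/\F_q)$, and let $\zeta_0,\zeta_1,\zeta_2$ be a normal basis. Define
\[
\sA=\bigoplus_{i,j=0}^2R\,\zeta_iz^j,\qquad z\zeta=\phi(\zeta)z\quad(\zeta\in\F_{q^3}),\qquad z^3=1+y,
\]
and $D=\sA\otimes_Rk$. The Cartwright--Steger lattice \cite{CS} is the subgroup $\G$ of $\sA^\times/R^\times$ generated by the elements $1-\zeta\phi(\zeta)^{-1}z^{-1}$, $\zeta\in\F_{q^3}^\times$. We use three facts from \cite[\S3 and Propositions 4.8, 4.9]{LSV}.
\begin{itemize}
\item[(a)] The algebra $D$ is a division algebra at the places $t=0$ and $t=-1$, and splits at all other places. There is an isomorphism $D\otimes K\simeq\mathrm M_3(K)$ taking the $\cO$-span of the $\zeta_iz^j$ onto $\mathrm M_3(\cO)$.
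\item[(b)] The group $\G$ acts simply transitively on the vertices of $X$. Every element of $\sA^\times/R^\times$ is the product of an element of $\G$ and an element $\zeta z^j$, with $\zeta\in\F_{q^3}^\times$ and $0\leq j\leq2$.
\item[(c)] For $\gamma\in\G$, the matrix $\Ad\gamma$ of conjugation by $\gamma$ in the basis $(\zeta_iz^j)$ has entries in $\F_q[t]$.
\end{itemize}

A nonzero ideal $I$ of $R$ is generated by a polynomial $f\in\F_q[t]$ prime to $t(1+t)$. We put $n=\deg f$, so that $|R/I|=q^n$, and we always assume $n\geq4$. The normal subgroup $\G(I)$ consists of the elements of $\G$ that have a representative congruent to $1$ modulo $I\sA$. (One may instead ask for a representative congruent to a scalar. All proofs apply to both conventions.) Let $G=\G/\G(I)$.

Distances are measured in the $1$-skeleton, and $B(x,r)$ is the full subcomplex on the vertices at distance at most $r$ from $x$. We write $\hat A$ for the set of chambers of $X$ lying above $A$. Asymptotic notation refers to $n\to\infty$ with $q$ fixed.

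\section{Preliminaries}\label{S-prelim}

Logarithmic lower bounds for the injectivity radius of these quotients are due to Lubotzky and Meshulam \cite{LM}. We need the following form.

\begin{lemma}\label{radius}
Every nontrivial element of $\G(I)$ moves every vertex of $X$ by at least $n$. Moreover
\[
n-O(1)\leq\log_qN\leq9n+O(1).
\]
\end{lemma}

\begin{proof}
By normality and (b), it suffices to consider the vertex $x_0=[\cO^3]$. If $1\neq\gamma\in\G(I)$, then by (c) the nonzero matrix $\Ad\gamma-1$ has entries in $I\cap\F_q[t]=f\F_q[t]$. So $\Ad\gamma$ has norm at least $q^n$. By (a) and the Cartan decomposition, this norm equals $q^{d(x_0,\gamma x_0)}$.

The complex $V$ has $|G|$ vertices, so $N=|G|(q+1)(q^2+q+1)/3$. Since $G$ is a subquotient of $(\sA/I\sA)^\times$, we have $|G|\leq q^{9n}$. The sphere of radius $j=\lfloor(n-1)/2\rfloor$ in $X$ has at least $q^{2j}$ vertices and injects into $V$, so $|G|\geq q^{n-2}$.
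\end{proof}

In particular $\G(I)$ acts freely on $X$, and $V$ is a simplicial complex with $3N/(q+1)$ edges. The group $G$ acts freely on the vertices of $V$, so its chamber stabilizers have order at most $3$.

Call an apartment \emph{periodic} if a subgroup of $\G(I)$ isomorphic to $\Z^2$ acts cocompactly on it. The next lemma is contained in \cite[\S2]{BP} and \cite[\S1]{BP2}. We recall the argument.

\begin{lemma}\label{flats}
The group $\G_A$ is not hyperbolic if and only if some apartment contains no chamber of $\hat A$. It contains $\Z^2$ if and only if some periodic apartment contains no chamber of $\hat A$.
\end{lemma}

\begin{proof}
The links of $V_A$ have girth at least $6$, so $\tilde V_A$ is CAT(0) for the equilateral metric. A flat plane in $\tilde V_A$ is a union of chambers and meets links in hexagons. Hexagons are isometrically embedded in the links of $X$. So the projection of the plane to $X$ is a local isometry, hence an isometry onto an apartment avoiding $\hat A$. Conversely, such an apartment lifts to a flat plane. The first assertion is now the flat plane theorem \cite[III.H.1.5]{BH}.

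A subgroup $\Z^2$ of $\G_A$ acts cocompactly on a flat plane \cite[II.7.1]{BH}, and the projection of this plane is periodic. Conversely, a periodic apartment avoiding $\hat A$ gives a map from a torus to $V_A$. This map is injective on fundamental groups, because its composite with $V_A\subset V$ is.
\end{proof}

\section{Periodic flats I: small tori}\label{S-tori}

\begin{proposition}\label{torus}
There are an apartment $\Pi$ and a subgroup $\Lambda\simeq\Z^2$ of $\G(I)$, acting on $\Pi$ by translations, such that $\Pi/\Lambda$ has exactly $18(n+1)(3n+5)$ chambers.
\end{proposition}

\begin{proof}
Consider the monic cubic
\[
P(T)=T^3-t(1+t)(1+fT)(1+tfT)\in\F_q[t][T].
\]

\emph{A root in $\sA$.} The polynomial $P$ is Eisenstein at $t$ and at $1+t$. So $k[T]/(P)$ is a cubic field which remains a field at the two ramified places of $D$. By the Albert--Brauer--Hasse--Noether theorem it splits $D$, and therefore embeds in $D$. Let $\theta\in D$ be a root of $P$.

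The ring $\sA$ is obtained from the skew polynomial ring $\F_{q^3}[z;\phi]$ by inverting the central elements $z^3$ and $z^3-1$. Its right ideals are therefore principal, by Euclidean division. Clearing a central denominator, we see that
\[
\sA+\theta\sA+\theta^2\sA=g\sA
\]
for some $g\in D^\times$. This module is stable under left multiplication by $\theta$, so $g^{-1}\theta g\in\sA$. We may thus assume that $\theta\in\sA$.

\emph{Two units.} Put
\[
u=1+f\theta,\qquad v=1+tf\theta.
\]
For $a\in\{f,tf\}$, the norm of $1+a\theta$ from $k(\theta)$ to $k$ is $-a^3P(-1/a)=1$. So $u$ and $v$ are commuting units of $\sA$, congruent to $1$ modulo $I\sA$.

We check that their classes lie in $\G$. Let $w$ be the valuation of the division algebra $D\otimes\F_q((t))$, normalized by $w(t)=1$. Then $w(z^{-1})=w(\theta)=1/3$. Let $\mathcal U$ be the group of classes, modulo the centre, of the elements $1+\alpha$ with $w(\alpha)>0$. It contains $u$, $v$ and the generators of $\G$. If the class of $\zeta z^j$ lies in $\mathcal U$, where $0\leq j\leq2$, then $j=0$ by taking valuations, and $\zeta\in\F_q$ by taking residues. Hence (b) gives $\mathcal U\cap(\sA^\times/R^\times)=\G$. Therefore $\Lambda=\langle u,v\rangle$ is a subgroup of $\G(I)$.

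\emph{The area.} The coefficients of $T^3,T^2,T,1$ in $P$ have degrees $0$, $2n+3$, $n+3$, $2$. The Newton polygon over $K$ thus has three distinct slopes. So $P$ has three roots in $K$, of degrees $-n-1$, $-n$ and $2n+3$. Using $t(1+t)uv=\theta^3$, we obtain the degrees of the eigenvalues of $u$ and $v$:
\[
\begin{array}{c|ccc}
\theta&-n-1&-n&2n+3\\ \hline
u&0&-3n-3&3n+3\\
v&-3n-5&1&3n+4
\end{array}
\]
Let $\Pi$ be the apartment defined by the eigenlines of $\theta$. Up to a common sign, $u$ and $v$ translate $\Pi$ by the last two rows. These rows span a sublattice of index $(3n+3)(3n+5)$ in $\{(i_1,i_2,i_3)\in\Z^3:\sum i_j=0\}$. The latter lattice has six orbits of chambers in $\Pi$, which proves the proposition.
\end{proof}

\section{Periodic flats II: the phase transition}\label{S-transition}

\begin{proposition}\label{lower}
If $m\leq M/55$, then $\G_{A_m}$ contains $\Z^2$ with overwhelming probability.
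\end{proposition}

\begin{proof}
Let $T$ be the set of chambers in the image of $\Pi$ in $V$. By Proposition \ref{torus} and Lemma \ref{radius},
\[
|T|\leq(54+o(1))(\log_qN)^2.
\]
At most $3|T|^2$ elements $g\in G$ satisfy $gT\cap T\neq\emptyset$. A greedy choice therefore gives $J\geq|G|/(3|T|^2)=N^{1-o(1)}$ pairwise disjoint translates of $T$. Each is the image of a periodic apartment, since $\G(I)$ is normal in $\G$.

Let $Z$ be the number of these translates that are disjoint from $A_m$. A given one is disjoint from $A_m$ with probability
\[
\rho=(1-|T|/N)^m\geq N^{-54/55-o(1)}.
\]
Two given ones are both disjoint from $A_m$ with probability $(1-2|T|/N)^m\leq\rho^2$. So the variance of $Z$ is at most its mean $J\rho$, and $\PP(Z=0)\leq1/(J\rho)\to0$. Now apply Lemma \ref{flats}.
\end{proof}

By a \emph{large triangle} we mean the image in $V$ of the part of a sector that lies within distance $n-1$ of its base vertex. By Lemma \ref{radius}, a large triangle has $(n-1)^2$ distinct chambers. Sectors based at $[\cO^3]$ correspond to complete flags in $\cO^3$, and the part in question depends only on the flag modulo $y^{n-1}$. So the number of large triangles is at most
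\begin{equation}\label{count}
|G|(q^2+q+1)(q+1)q^{3(n-2)}\leq Nq^{3n}.
\end{equation}
If $A$ includes a chamber of every large triangle, then $\hat A$ includes a chamber of every apartment.

\begin{proposition}\label{upper}
If $m\geq109M$, then $\G_{A_m}$ is hyperbolic with overwhelming probability.
\end{proposition}

\begin{proof}
Put $\beta=n/\log_qN$, so that $1/9-o(1)\leq\beta\leq1+o(1)$. By \eqref{count}, the expected number of large triangles with no chamber in $A_m$ is at most
\[
Nq^{3n}e^{-m(n-1)^2/N}\leq N^{1+3\beta-109\beta^2+o(1)}.
\]
The function $1+3\beta-109\beta^2$ is decreasing in this range, and equals $-1/81$ at $\beta=1/9$. So the expectation tends to $0$, and Lemma \ref{flats} applies.
\end{proof}

We recall two facts about an increasing family $\cE$ of subsets of a finite set. Let $A$ contain each element independently with probability $\pi$, and put
\[
\mu(\pi)=\PP(A\in\cE),\qquad\iota_\sigma=\PP(A\in\cE,\ A\setminus\{\sigma\}\notin\cE).
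\]
Russo's formula states that $\pi\mu'(\pi)=\sum_\sigma\iota_\sigma$. Talagrand's inequality \cite[Corollary 1.2]{Tal} states that, for a universal constant $C$,
\[
\mu'(\pi)\geq\frac{\log(1/\max_\sigma\iota_\sigma)}{C\pi(1-\pi)\log\frac2{\pi(1-\pi)}}\,\mu(\pi)(1-\mu(\pi)).
\]

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\cE$ be either the family of sets $A$ for which $\G_A$ contains no $\Z^2$, or the family for which $\G_A$ is hyperbolic. By Lemma \ref{flats}, it is increasing and $G$-invariant. It contains the set of all chambers, and does not contain $\emptyset$. Define $\pi_c$ by $\mu(\pi_c)=1/2$, and let $m_{\Z^2}$, respectively $m_{\Hyp}$, be $N\pi_c$. The second family is contained in the first, so $m_{\Z^2}\leq m_{\Hyp}$.

If $m$ is a Poisson variable of mean $-N\log(1-\pi)$, then $A_m$ contains each chamber independently with probability $\pi$. Suppose $\pi\asymp1/\log N$. Then $m/(\pi N)\to1$ in probability. By monotonicity, for fixed $\e>0$,
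\begin{equation}\label{poisson}
\PP(A_{\lfloor(1-\e)\pi N\rfloor}\in\cE)-o(1)\leq\mu(\pi)\leq\PP(A_{\lceil(1+\e)\pi N\rceil}\in\cE)+o(1).
\end{equation}
Propositions \ref{lower} and \ref{upper} now give $M/60\leq N\pi_c\leq120M$ for large $p$.

For $\pi\asymp1/\log N$ we claim that
\[
\pi\frac d{d\pi}\log\frac\mu{1-\mu}\geq c\,\frac{\log N}{\log\log N},
\]
with $c>0$ independent of $p$. If $\max\iota_\sigma\leq N^{-1/2}$, this is Talagrand's inequality. Otherwise $\iota_\sigma>N^{-1/2}$ on a whole $G$-orbit. Russo's formula then gives $\pi\mu'\geq|G|N^{-1/2}/3$, which is stronger.

Integrating, we get $\mu((1-\e)\pi_c)\to0$ and $\mu((1+\e)\pi_c)\to1$ for every $\e\in(0,1)$. Together with \eqref{poisson} and monotonicity, this proves the assertion.
\end{proof}

\section{Harmonic forms on buildings with few chambers missing}\label{S-harmonic}

In this section $K$ may be any nonarchimedean local field with residue field $\F_q$. Its valuation ring is $\cO$, and $X$ is the building of $\PGL_3(K)$. From now on the letters $x,y,z$ denote vertices.

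A \emph{unitary local system} on a locally finite simplicial complex consists of Hilbert spaces $E_x$ at the vertices and unitaries $U_{xy}\colon E_y\to E_x$ along the edges. We require $U_{yx}=U_{xy}^{-1}$, and $U_{xy}U_{yz}=U_{xz}$ for each triangle $xyz$. A \emph{form} assigns to each oriented edge a vector $\omega(x,y)\in E_x$, with $\omega(y,x)=-U_{yx}\omega(x,y)$. A section $\varphi$ has differential $d\varphi(x,y)=U_{xy}\varphi(y)-\varphi(x)$. A form is \emph{closed} if
\[
\omega(x,z)=\omega(x,y)+U_{xy}\omega(y,z)
\]
for each triangle. It is \emph{harmonic} if moreover $\sum_{y\sim x}\omega(x,y)=0$ for each $x$. We put
\[
|\omega|_x^2=\sum_{y\sim x}|\omega(x,y)|^2,\qquad\|\omega\|^2=\sum_e|\omega(e)|^2,
\]
where $e$ runs over unoriented edges.

For a set $F$ of chambers, let $X_F^\circ$ be obtained from $X$ by deleting the interiors of these chambers and of the resulting bare edges.

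\begin{proposition}\label{vanishing}
Suppose that $|F|\leq q+1$. Then, for every unitary local system on $X_F^\circ$, every harmonic form with $\|\omega\|<\infty$ is zero.
\end{proposition}

The links of $X$ are copies of the incidence graph $\mathscr L$ of the projective plane over $\F_q$. This graph is $(q+1)$-regular and has girth $6$. The least nonzero eigenvalue of its combinatorial Laplacian is $q+1-\sqrt q$.

\begin{lemma}\label{link}
If at most $q+1$ edges are deleted from $\mathscr L$, all the remaining edges lie in one connected component.
\end{lemma}

\begin{proof}
Otherwise there is a set $S$ of at least two and at most half of the vertices, with at most $q+1$ boundary edges. If $|S|\leq5$, then $S$ spans a forest, so
\[
|\partial S|\geq(q+1)|S|-2(|S|-1)\geq2q>q+1.
\]
If $|S|\geq6$, the spectral gap gives $|\partial S|\geq(q+1-\sqrt q)|S|/2>q+1$.
\end{proof}

We use standard facts on sectors and projections, for which see \cite[\S5.3 and Chapter 11]{AB}. Let $\Omega$ be the set of chambers at infinity, that is, of flags $\xi=(P,L)$ in the projective plane over $K$. Write $S(x,\xi)$ for the sector based at $x$ in direction $\xi$, and $c_x(\xi)$ for its chamber at $x$. One boundary ray of this sector depends only on $P$, and the other only on $L$. The stabilizer $\cK_x\simeq\PGL_3(\cO)$ of $x$ is transitive on $\Omega$, and $c_x(\xi)$ is the reduction of $\xi$ modulo the maximal ideal. Let $\mu_x$ be the $\cK_x$-invariant probability measure on $\Omega$. The measures $\mu_x$ all have the same null sets.

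\begin{proof}[Proof of Proposition \ref{vanishing}]
We construct a primitive of $\omega$ that tends to $0$ at infinity. By convention $|\omega(e)|=0$ on bare edges.

\smallskip
\emph{Step 1: summability on sectors.} Put $\Sigma(x,\xi)=\sum_{e\subset S(x,\xi)}|\omega(e)|$. A sector based at $x$ has $3j$ edges whose farthest endpoint is at distance $j\geq1$ from $x$. The $\cK_x$-orbit of such an endpoint has $(q^2+q+1)q^{2j-2}$ or $(q^2+q+1)(q+1)q^{2j-3}$ elements. Since $\cK_x$ preserves types, the orbit of the edge has at least $q^{2j}$ elements. The Cauchy--Schwarz inequality gives
\begin{equation}\label{decay}
\int_\Omega\Sigma(x,\xi)\,d\mu_x(\xi)\leq\sum_{j\geq1}3jq^{-j}\Bigl(\sum_{e\subset B(x,j)}|\omega(e)|^2\Bigr)^{1/2}.
\end{equation}
The right side is finite. By dominated convergence, it tends to $0$ as $x$ leaves every finite set.

\smallskip
\emph{Step 2: primitives on sectors.} Let $F_x=\{\proj_x\tau:\tau\in F\}$. This is a set of at most $q+1$ chambers at $x$. Put
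\[
\Omega_x=\{\xi:c_x(\xi)\notin F_x,\ \Sigma(x,\xi)<\infty\}.
\]
Then $\mu_x(\Omega_x)\geq1-1/(q^2+q+1)\geq1/2$.

Every chamber of $S(x,\xi)$ projects to $c_x(\xi)$. So for $\xi\in\Omega_x$ the sector lies in $X_F^\circ$. It is simply connected, so the local system is trivial on it and $\omega$ has a primitive there. Complements of balls about $x$ in the sector are connected, and $\omega$ is absolutely summable, so this primitive has a limit at infinity. Hence there is a unique primitive $h_{x,\xi}$ on $S(x,\xi)$ that tends to $0$.

The vector $-h_{x,\xi}(x)$ is the sum of the values of $\omega$, transported to $E_x$, along either boundary ray. It is thus a measurable function of $P$ alone, and also of $L$ alone. We write
\begin{equation}\label{rays}
h_{x,\xi}(x)=g(P)=g(L),\qquad|h_{x,\xi}(x)|\leq\Sigma(x,\xi).
\end{equation}

\smallskip
\emph{Step 3: $h_{x,\xi}(x)$ is almost everywhere constant on $\Omega_x$.} Let $c,c'\notin F_x$ be distinct adjacent chambers at $x$. By duality we may suppose that they are flags $(\bar P,\bar L)$ and $(\bar P,\bar L')$ of the residue plane. Let $\cK^1_x\subset\cK_x$ be the kernel of reduction. It is transitive on the points, on the lines, and on the flags that have a given reduction.

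Choose lines $L$ above $\bar L$ and $L'$ above $\bar L'$ independently, according to the $\cK_x^1$-invariant probability measures. Since $\bar L\neq\bar L'$, the point $P=L\cap L'$ reduces to $\bar P$. The law of $(P,L)$ is $\cK_x^1$-invariant, so it is $\mu_x$ conditioned on $c_x(\xi)=c$. Likewise, the law of $(P,L')$ is $\mu_x$ conditioned on $c_x(\xi)=c'$. By \eqref{rays}, almost surely
\[
g(L)=g(P)=g(L').
\]
Two independent random vectors that are almost surely equal are almost surely constant. So $h_{x,\xi}(x)$ takes a single value for almost all $\xi$ with $c_x(\xi)\in\{c,c'\}$. Lemma \ref{link} shows that this value does not depend on the pair $c,c'$.

Call the value $\varphi(x)$. By \eqref{decay} and \eqref{rays}, $|\varphi(x)|\to0$ at infinity.

\smallskip
\emph{Step 4: $d\varphi=\omega$.} Let $xy$ be an edge which is not bare. For each of the $q+1$ chambers $\sigma$ on $xy$, put
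\[
F(\sigma)=\{\tau\in F:\proj_{xy}\tau=\sigma\}.
\]
These sets partition $F$. We have $\sigma\in F(\sigma)$ whenever $\sigma\in F$, and at least one $\sigma$ is not in $F$. Since $|F|\leq q+1$, there is a chamber $\sigma=xyz$ outside $F$ with $|F(\sigma)|\leq1$.

There are $q\geq2$ chambers $c\neq\sigma$ on the edge $xz$. If such a chamber equals $\proj_x\tau$, then $\proj_{xy}\tau=\proj_{xy}c=\sigma$. So at most one of them belongs to $F_x$, and we choose $c\notin F_x$. In the same way we choose $c'\neq\sigma$ on $yz$ with $c'\notin F_y$.

The chambers $c,\sigma,c'$ form a path of length three in the link of $z$. Complete it to a hexagon, and let $c''$ be the chamber opposite $\sigma$ in this hexagon. Consider any $\xi$ with $c_z(\xi)=c''$. There is an apartment containing $\sigma$ and a subsector in direction $\xi$. It contains the sectors in direction $\xi$ based at $x$, $y$ and $z$. It also contains $c$ and $c'$, because two opposite edges of the link lie in a unique hexagon. In this apartment, $\sigma$ and $S(z,\xi)$ lie in opposite angles at $z$, so
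\[
c_x(\xi)=c,\qquad c_y(\xi)=c',\qquad S(z,\xi)\subset S(x,\xi)\cap S(y,\xi).
\]

These directions $\xi$ form a set of positive measure. We can therefore choose one in $\Omega_x\cap\Omega_y$ with $h_{x,\xi}(x)=\varphi(x)$ and $h_{y,\xi}(y)=\varphi(y)$. On $S(z,\xi)$, the difference of these two primitives has constant norm and tends to $0$. So they have the same value $h$ at $z$, and
\[
\omega(x,z)=U_{xz}h-\varphi(x),\qquad\omega(y,z)=U_{yz}h-\varphi(y).
\]
Since $\sigma\notin F$, it follows that
\[
\omega(x,y)=\omega(x,z)-U_{xy}\omega(y,z)=U_{xy}\varphi(y)-\varphi(x).
\]

\smallskip
\emph{Step 5: conclusion.} Harmonicity now says that $\varphi(x)$ is the average of the vectors $U_{xy}\varphi(y)$ over the neighbours $y$ of $x$ in $X_F^\circ$. So $|\varphi|$ is subharmonic. Two bare edges would require $2q+1$ chambers of $F$, so there is at most one, and $X_F^\circ$ is connected. Since $|\varphi|$ tends to $0$ at infinity, the maximum principle gives $\varphi=0$. Hence $\omega=0$.
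\end{proof}

By compactness we obtain a local statement, which is uniform in the coefficients.

\begin{lemma}\label{local}
For every $\eta>0$ there is an integer $r$ with the following property. Let $x$ be a vertex, and let $F$ be a set of chambers of which at most $q+1$ lie in $B(x,r+1)$. Then, for every unitary local system on $X_F^\circ$, every harmonic form satisfies
\[
|\omega|_x^2\leq\eta\sum_{e\subset B(x,r)}|\omega(e)|^2.
\]
\end{lemma}

\begin{proof}
By homogeneity we may fix $x$. Suppose that for every $r$ there is a counterexample $(F_r,\omega_r)$. Normalize it so that $|\omega_r|_x=1$; then $\sum_{e\subset B(x,r)}|\omega_r(e)|^2<1/\eta$.

Fix a nonprincipal ultrafilter, and let $F$ be the set of chambers that belong to almost all $F_r$. Then $|F|\leq q+1$. In any given ball, $X_{F_r}^\circ$ agrees with $X_F^\circ$ for almost all $r$. The ultraproducts of the Hilbert spaces and of the unitaries thus form a unitary local system on $X_F^\circ$. The $\omega_r$ define a harmonic form $\omega$ for this system, with $|\omega|_x=1$ and $\|\omega\|^2\leq1/\eta$. This contradicts Proposition \ref{vanishing}.
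\end{proof}

\section{The critical density for property T}\label{S-T}

We first prove a deterministic statement, for $K$ and $X$ as in \S\ref{S-harmonic}.

\begin{theorem}\label{detT}
There is a constant $r_0=r_0(K)$ with the following property. Let $V$ be a finite simplicial complex with universal cover $X$, and let $A$ be a set of chambers of $V$. Suppose that every ball of radius $r_0$ in $X$ contains at most $q+1$ chambers of $\hat A$. Then $\pi_1(V_A)$ is the free product of a group with property T and a free group whose rank is the number of bare edges.
\end{theorem}

\begin{proof}
Choose $\eta>0$ with $3(q+1)^2\eta<(\sqrt q-1)^2$. Let $r\geq2$ be given by Lemma \ref{local}, and put $r_0=r+1$.

Let $W$ be $V_A$ with the interiors of the bare edges deleted. By hypothesis, no two bare edges lie in a common chamber of $V$. So $W$ is connected, and $\pi_1(V_A)$ is the free product of $H=\pi_1(W)$ and a free group of the stated rank.

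Suppose that $H$ does not have property T. By a theorem of Shalom \cite[Theorem 6.1]{Sha} (see also \cite[Theorem 3.2.1]{BHV}), a finitely generated group without property T has a unitary representation with nonzero reduced first cohomology. This gives a unitary local system on $W$, and a closed form outside the closure of the exact forms. Its projection $\omega$ onto the orthogonal complement of the exact forms is nonzero and harmonic.

Call a vertex \emph{damaged} if it lies in a chamber of $A$. At an undamaged vertex $x$, the function $y\mapsto\omega(x,y)$ has mean zero on the link, and $|\omega(x,y)-\omega(x,z)|=|\omega(yz)|$ for each chamber $xyz$. The spectral gap of $\mathscr L$ gives Garland's inequality
\[
(q+1-\sqrt q)\,|\omega|_x^2\leq\sum_{yz\in\mathrm{Lk}\,x}|\omega(yz)|^2.
\]
Sum this over the undamaged vertices. Each edge lies in at most $q+1$ links, and $\sum_x|\omega|_x^2=2\|\omega\|^2$ when $x$ runs over all vertices. We obtain
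\begin{equation}\label{garland}
(\sqrt q-1)^2\|\omega\|^2\leq(q+1)\sum_{x\text{ damaged}}|\omega|_x^2.
\end{equation}

Now lift $\omega$ to $X_{\hat A}^\circ$, and apply Lemma \ref{local} at one lift of each damaged vertex. A given edge of $X$ lies in $B(\hat x,r)$ for at most $3(q+1)$ damaged vertices $\hat x$ of $X$. Indeed, each of them belongs to a chamber of $\hat A$ in the ball of radius $r_0$ about a fixed endpoint of the edge. Counting $\pi_1(V)$-orbits of pairs (vertex, edge) in two ways, we get
\[
\sum_{x\text{ damaged}}|\omega|_x^2\leq3(q+1)\eta\,\|\omega\|^2.
\]
This contradicts \eqref{garland} and the choice of $\eta$.
\end{proof}

We return to $V=X/\G(I)$.

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
A given set of $j$ chambers is contained in $A_m$ with probability at most $(m/N)^j$. For fixed $j$, this probability is asymptotic to $(m/N)^j$ when $m\to\infty$ and $m=o(N)$.

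For large $p$, balls of radius $r_0$ embed in $V$, by Lemma \ref{radius}. The probability that one of them contains $q+2$ chambers of $A_m$ is $O(N(m/N)^{q+2})$. At density $\delta<(q+1)/(q+2)$ this tends to $0$, so Theorem \ref{detT} gives (3).

Next let $m\sim\lambda N^{q/(q+1)}$, and let $Z$ be the number of bare edges. Its $j$-th factorial moment is a sum over $j$-tuples of distinct edges. The tuples in which no two edges share a chamber contribute
\[
(1+o(1))\Bigl(\frac{3N}{q+1}\Bigr)^j\Bigl(\frac mN\Bigr)^{j(q+1)}\longrightarrow\Bigl(\frac{3\lambda^{q+1}}{q+1}\Bigr)^j.
\]
Divide any other tuple into clusters of edges connected through shared chambers. Each cluster can be placed in $O(N)$ ways. A single edge contributes a bounded factor. A larger cluster involves at least $2q+1$ chambers, so it contributes a factor $O(N(m/N)^{2q+1})=o(1)$. Therefore $Z$ converges in law to a Poisson variable of mean $3\lambda^{q+1}/(q+1)$.

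Finally fix $\delta_1$ with $\frac q{q+1}<\delta_1<\frac{q+1}{q+2}$, and put $m_1=\lfloor N^{\delta_1}\rfloor$. With overwhelming probability, $A_{m_1}$ satisfies the hypothesis of Theorem \ref{detT} and has a bare edge; for the latter, let $\lambda\to\infty$ above. Suppose that both hold.

If $V_{A_m}$ has no bare edge, then $A_m\subset A_{m_1}$. So $\G_{A_m}$ has property T by Theorem \ref{detT}, and hence property FA. If $V_{A_m}$ has a bare edge, that edge is not separating, as it lies on a cycle of the $1$-skeleton. Then $\G_{A_m}$ surjects onto $\Z$ and has neither property. This proves the equivalences in (2). The remaining assertions follow from the Poisson limit and monotonicity in $m$.
\end{proof}

\section{Perforated buildings and extensions}\label{S-further}

\begin{proof}[Proof of Theorem \ref{perforated}]
Let $b=b(q,s)$ bound the number of chambers within distance $s$ of a given chamber. Mark the chambers of $V$ independently with probability $1/2$. Let $A$ consist of the marked chambers that have no other marked chamber within distance $s$. If $n>s+2$, the chambers of $\hat A$ are pairwise at distance more than $s$, by Lemma \ref{radius}.

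The event $\sigma\in A$ has probability at least $2^{-b}$, and depends only on the marks within distance $s$ of $\sigma$. In each large triangle we can greedily select $(n-1)^2/b^2$ chambers whose $s$-neighbourhoods have no chamber in common. The corresponding events are independent. By \eqref{count}, the probability that some large triangle has no chamber in $A$ is at most
\[
Nq^{3n}\exp\bigl(-2^{-b}b^{-2}(n-1)^2\bigr).
\]
This tends to $0$, since $\log N=O(n)$. So for large $n$ some choice of $\hat A$ includes a chamber of every apartment, and $\G_A$ is then hyperbolic by Lemma \ref{flats}. If $s\geq2r_0$, Theorem \ref{detT} applies and there is no bare edge. So $\G_A$ has property T.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
In terms of quotients, an extension in the sense of \cite[\S1]{BP2} is a complex $V'$ obtained from $V_A$ by attaching triangles along edge paths, whose universal cover is a Euclidean building. We show that $V'=V$.

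The building $X$ is a flag complex and $n\geq4$, so every closed edge path of length three in $V$ bounds a chamber. No two triangles of $V'$ have the same boundary, since they would lift to two such triangles in a simplicial complex. Hence $V'$ is a subcomplex of $V$ containing its $1$-skeleton. Its links are therefore spanning subgraphs of $\mathscr L$.

A Euclidean building of dimension $2$ that is not of type $\tilde A_2$ has links containing $4$-cycles. So the cover of $V'$ has type $\tilde A_2$, and its links have diameter $3$. If an edge of $\mathscr L$ is deleted, its endpoints are at distance at least $5$ in what remains. So every link of $V'$ is all of $\mathscr L$, and $V'=V$.
\end{proof}

\end{document}
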